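\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}_E}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\textsc{Mix-Sieve}}
\newcommand{\QRY}{\textsc{Mix-Query}}
\newcommand{\FEED}{\textsc{Feed}}

\title{Streaming Robust Submodular Maximization:\\ The Optimal Ratio with Optimal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-pass maximization of a monotone submodular function under a cardinality constraint $k$, where an adversary inspects the final summary and then removes $m$ elements. We give a polynomial-time algorithm, \ALG, that achieves a $(1/2-\eps)$-approximation while storing
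\[
O\big(k/\sqrt{\eps}+m/\eps^{3/2}\big)
\]
elements. The ratio $1/2$ is known to be the limit for one pass. We prove that the memory is optimal as well, jointly in $k$, $m$ and $\eps$, whenever $k\ge\eps^{-3}$. Earlier algorithms against this adversary either stored on the order of $km$ elements, or had a smaller ratio and polylogarithmic overhead. For $m=0$, our result lowers the memory for ordinary streaming submodular maximization from $O(k/\eps)$ to the tight bound $\Theta(k/\sqrt\eps)$.
\end{abstract}

\section{Introduction}

Choosing a few representative items from a large collection is commonly modeled as maximizing a monotone submodular function over sets of size at most $k$. When the collection arrives as a stream, an algorithm can keep only a short summary of it. Some of the kept items may later become unusable, for instance because their owners withdraw them. The stream is gone by then, so replacements must already be in the summary.

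Mitrovi\'c, Bogunovic, Norouzi-Fard, Tarnawski and Cevher~\cite{mitrovic} studied this task as a two-stage problem. A summary is built in one pass. Then any $m$ elements are removed, and a solution has to be extracted from what is left. Their algorithm \textsc{STAR-T} has an approximation ratio approaching $0.149$. It stores $O((k+m\log k)\log k)$ elements if the optimal value is known, and a factor $O(\eps^{-1}\log k)$ more otherwise. Other algorithms reach $1/2-\eps$, but they either store on the order of $km$ elements or require the removed set to be independent of the summary. We determine how much memory the ratio $1/2-\eps$ requires.

\paragraph{Contributions.}
Our main result (Theorem~\ref{thm:main}) is a $(1/2-\eps)$-approximation that stores $O(k/\sqrt\eps+m/\eps^{3/2})$ elements. It needs no knowledge of the optimal value, and one summary serves all removed sets simultaneously. Randomness is used only to evaluate and round fractional solutions in polynomial time. A simpler algorithm, which is both deterministic and polynomial-time, has the same ratio with $O((k+m)/\eps^2)$ elements (Theorem~\ref{thm:det}).

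The algorithm rests on two ideas. First, it accepts elements fractionally, so that none of them carries more than about an $\eps/m$ share of the value. This handles one guess of the optimum with $O(k+m/\eps)$ elements. Second, it represents each guess by a \emph{distribution} over partial solutions. A guess can usually discard its own state and take a mixture of the states of two other guesses. Out of $1/\eps$ guesses, only $O(1/\sqrt\eps)$ then need memory of their own.

We also prove a matching lower bound (Theorem~\ref{thm:lower}). It holds for randomized algorithms with unlimited computation, and already for weighted coverage functions.

\section{Problem Statement}\label{sec:problem}

Let $V$ be a set of $n$ elements, and let $f:2^V\to\mathbb R_{\ge0}$ be monotone and submodular with $f(\emptyset)=0$. We write $f(e\mid A)=f(A\cup\{e\})-f(A)$ and, for $E\subseteq V$,
\[
\opt=\max\{f(Z): Z\subseteq V\setminus E,\ |Z|\le k\}.
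\]
In the \emph{streaming stage}, the elements arrive once, in arbitrary order. The algorithm may evaluate $f$ on sets made of stored elements and the arriving element. An element that is not stored is lost. Memory is the largest number of elements stored between arrivals, and the \emph{summary} $S$ is the set stored at the end.

In the \emph{query stage}, an adversary who sees the whole state of the algorithm chooses $E$ with $|E|\le m$. The algorithm must return $Z\subseteq S\setminus E$ with $|Z|\le k$, and its ratio is $f(Z)/\opt$. This adversary is called \emph{adaptive}. An \emph{oblivious} adversary has to fix $E$ without seeing the algorithm's random choices.

\medskip\noindent\textbf{Related work.}
Without removals, \textsc{Sieve-Streaming}~\cite{badanidiyuru} has ratio $1/2-\eps$ with $O(\eps^{-1}k\log k)$ elements. Kazemi et al.~\cite{kazemi19} reduced this to $O(k/\eps)$, which to our knowledge was the best bound. Feldman, Norouzi-Fard, Svensson and Zenklusen~\cite{feldman} showed that, for large $k$, a ratio of $1/2+\eps$ needs memory $\Omega(\eps n/k^3)$.

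Table~\ref{tab} lists the closest results with removals. The oblivious bound of Zhang, Tatti and Gionis~\cite{zhang} improves an earlier one of Kazemi, Zadimoghaddam and Karbasi~\cite{kazemi18}. Knapsack constraints are treated in~\cite{avdiukhin}, and matroids, with an oblivious adversary, in~\cite{dutting,zhang}. If the summary may be computed offline, ratios above $1/2$ are possible with $O(km)$ elements~\cite{feldman}.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
 & Adversary & Ratio & Stored elements\\
\midrule
Mitrovi\'c et al.~\cite{mitrovic} & adaptive & $\approx0.149$ & $O(\eps^{-1}(k+m\log k)\log^2k)$\\
Mirzasoleiman et al.~\cite{mirzasoleiman} with~\cite{kazemi19} & adaptive & $1/2-\eps$ & $O(km/\eps)$\\
Zhang et al.~\cite{zhang} & oblivious & $1/2-\eps$ & $O((k/\eps+m/\eps^2)\log k)$\\
Zhang et al.~\cite{zhang} & oblivious & $1/4-\eps$ & $k+O(m/\eps)$\\
Kazemi et al.~\cite{kazemi19} & none ($m=0$) & $1/2-\eps$ & $O(k/\eps)$\\
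\midrule
This paper & adaptive & $1/2-\eps$ & $\Theta(k/\sqrt\eps+m/\eps^{3/2})$\\
\bottomrule
\end{tabular}
\caption{One-pass algorithms. The lower bound in the last row assumes $k\ge\eps^{-3}$.}\label{tab}
\end{table}

Several ingredients below come from these works. The threshold ``missing value divided by remaining room'' is that of~\cite{badanidiyuru}, and the geometric decay of memory over large guesses is from~\cite{kazemi19}. Setting aside the best singletons goes back to~\cite{mitrovic,kazemi18}. Alaluf et al.~\cite{alaluf} applied thresholding to fractional solutions in a stream. Our cap on an element's gain is a fractional counterpart of the sampling in~\cite{zhang}, which picks elements with probability inversely proportional to their marginal value. That paper also resumes its streaming algorithm on stored elements after the removal. Our lower bound hides the optimum in the manner of~\cite{feldman}, and it bounds coverage by tangent lines as in~\cite{feldman,hajiaghayi}. Lower bounds that count stored elements also appear in~\cite{huang}. The main new ingredients are the mixing of guesses and the family of instances showing that it is optimal.

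\section{A Two-Stage Procedure with Shared Buckets}\label{sec:alg}

The streaming stage is Algorithm~\ref{alg:stream} (\ALG) and the query stage is Algorithm~\ref{alg:query} (\QRY). Both pass elements to Algorithm~\ref{alg:feed} (\FEED). Let $D\ge1$ be the least integer with $64^{-D}\le\eps/3$, and put
\[
N=8^D,\qquad \gamma=1/N^2,\qquad K=k+m/\gamma,\qquad M=10^4NK .
\]
Then $\gamma=\Theta(\eps)$ and $M=O(k/\sqrt\eps+m/\eps^{3/2})$.

\paragraph{Fractional solutions.}
Give each $e\in V$ a duplicate $e'$, to be used in the query stage. Extend $f$ by treating a duplicate as its original, which keeps it monotone and submodular. Let $x$ be a vector with entries in $[0,1]$, indexed by elements and duplicates. Write $|x|=\sum_ex_e$, and let $R(x)$ contain each $e$ independently with probability $x_e$. Put
\[
F(x)=\Ex f(R(x)),\qquad \psi_e(x)=\Ex f(e\mid R(x)).
\]
We use three standard facts.
\begin{itemize}
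\item[(F1)] $\psi_e(x)$ is nonincreasing in $x$ and vanishes if $x_e=1$. If $x_e=0$, then $F(x+t\one_e)=F(x)+t\psi_e(x)$.
\item[(F2)] $f(O)\le F(x)+\sum_{o\in O}\psi_o(x)$ for every set $O$.
\item[(F3)] If $|x|\le k$, randomized pipage rounding~\cite{calinescu} returns in polynomial time a subset $Z$ of the support of $x$ with $|Z|\le k$ and $\Ex f(Z)\ge F(x)$.
\end{itemize}

\paragraph{Scales and guesses.}
We keep a separate structure for each \emph{scale} $u\in\{2^p:p\in\mathbb Z\}$. Its \emph{guesses} for $\opt/2$ are the numbers $z=u(1+j\gamma)$ with $j\in\{0,\dots,N^2\}$. The \emph{level} $\ell(z)$ is the least $\ell\in\{0,\dots,D\}$ such that $z-u$ is an integer multiple of $8^{-\ell}u/N$. The \emph{target} of $z$ is
\[
g_z=z-(1-2^{-\ell(z)})\gamma u .
\]
Guesses of higher level thus aim slightly lower. This slack will pay for mixing.

\paragraph{Buckets.}
A \emph{bucket} is a vector $x$ with $|x|\le k$, built from $0$ by setting one new coordinate at a time. To decide on $x_e$, we compute an estimate $w$ of $\psi_e(x)$. It is \emph{accurate} if
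\begin{equation}\label{eq:accurate}
\psi_e(x)-\gamma u/k\le w\le\psi_e(x).
\end{equation}
The bucket remembers the \emph{gain} $p_e=x_ew$, and we write $P(x)=\sum_ep_e$. Each scale keeps its \emph{record} $B$, the largest $P(x)$ seen so far at that scale, and a frozen copy $x^*$ of a bucket attaining it. Initially $B=0$ and $x^*=0$.

A guess is \emph{live} if $z>B+\gamma u$. A live guess holds a probability distribution $\mu_z$ on buckets, initially concentrated on $0$. Define
\[
\theta_z(x)=\frac{g_z-P(x)}{k-|x|},\qquad
\sigma_z=\Ex_{x\sim\mu_z}\Big[\frac{k}{k-|x|}\Big]\ge1 .
\]
Lemma~\ref{lem:inv} shows that the denominators are positive. The threshold $\theta_z(x)$ is then positive too, since $g_z>B\ge P(x)$. The number $\sigma_z/k$ is the rate at which the average threshold grows when the target is raised.

\paragraph{The summary.}
The set $S$ consists of a \emph{reserve} $H$ of at most $m$ elements, together with the supports of all buckets, records included, at \emph{open} scales. All scales start open, and closing a scale erases it permanently.

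Let $v$ be the largest singleton value fed so far, initially $0$. At a scale $u>2kv$, all initial thresholds exceed $v$. Such a scale has rejected everything and is still in its initial state, so it need not be represented. Since scales $u\le v/4$ are closed, only $O(\log 2k)$ scales are represented at any time.

\begin{algorithm}[t]
\caption{\FEED$(e)$}\label{alg:feed}
\begin{algorithmic}[1]
\State $v\gets\max\{v,f(\{e\})\}$; close all scales $u\le v/4$
\ForAll{open scales $u$}
 \State $\mathit{cap}\gets\gamma u/m$ in the streaming stage; $\mathit{cap}\gets\infty$ in the query stage or if $m=0$
 \ForAll{live $z$ and buckets $x$ of $\mu_z$} \Comment{each guess updates its own copy}
  \State compute an estimate $w$ of $\psi_e(x)$
  \If{$w\ge\theta_z(x)$} $x_e\gets\min\{1,\ k-|x|,\ \mathit{cap}/w\}$ and $p_e\gets x_ew$ \label{line:accept}
  \EndIf
 \EndFor
 \State update $B$ and $x^*$; erase the guesses that are no longer live \label{line:record}
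 \For{$\ell\gets1$ \textbf{to} $D$}
  \ForAll{live $z$ of level $\ell$}
   \If{there are live $a<z<b$ of levels below $\ell$ with $(b-a)(1-\sigma_b/\sigma_a)\le2^{-\ell}\gamma u$} \label{line:test}
    \State $\mu_z\gets\frac{b-z}{b-a}\,\mu_a+\frac{z-a}{b-a}\,\mu_b$ \label{line:mix} \Comment{a mixture of distributions}
   \EndIf
  \EndFor
 \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{\ALG}\label{alg:stream}
\begin{algorithmic}[1]
\ForAll{elements of the stream}
 \State add the element to $H$
 \If{$|H|>m$} remove from $H$ an element $e$ of least singleton value and call \FEED$(e)$
 \EndIf
 \While{$|S|>M$} close the lowest open scale \label{line:close}
 \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{\QRY$(E)$, with failure probability $\delta$}\label{alg:query}
\begin{algorithmic}[1]
\State let $S$ be the summary at the end of the stream
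\ForAll{$e\in S\setminus E$} \FEED$(e')$
\EndFor
\ForAll{represented open scales}
 \State set the coordinates of $x^*$ in $E$ to zero, and round the result $\lceil2\gamma^{-1}\ln(2/\delta)\rceil$ times by (F3)
\EndFor
\State \Return the best set found ($\emptyset$ if none), with duplicates replaced by originals
\end{algorithmic}
\end{algorithm}

\section{Theoretical Bounds}

We first state and prove the guarantee of this procedure, with the proofs of four lemmas deferred to the appendix. The deterministic variant and the lower bound follow in Sections~\ref{sec:det} and~\ref{sec:lower}.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $m\ge0$ and $\eps,\delta\in(0,1/2)$. \ALG{} makes one pass and stores $O(k/\sqrt\eps+m/\eps^{3/2})$ elements. With probability at least $1-\delta$, its final state has the following property. For every $E\subseteq V$ with $|E|\le m$, \QRY{} returns a set $Z\subseteq S\setminus E$ with $|Z|\le k$ that satisfies
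\[
f(Z)\ge(1/2-\eps)\,\opt
\]
with probability at least $1-\delta$ over the random choices of the query stage. The time per element and per query is polynomial in $k$, $m$, $1/\eps$ and $\log(n/\delta)$.

Both stages can be made deterministic, with the same memory, if running time is unrestricted. For $m=0$ they are deterministic and run in polynomial time.
\end{theorem}

\paragraph{Proof sketch.}
In the four lemmas below we assume that all estimates are accurate, and $E$ is any set of at most $m$ elements. Let $x^{-E}$ be $x$ with its coordinates in $E$ set to zero. The cap on gains makes each bucket insensitive to removals.

\begin{lemma}\label{lem:bucket}
Every bucket $x$ at scale $u$, in the streaming stage or in the query for $E$, satisfies
\[
F(x)\le P(x)+\gamma u
\qquad\text{and}\qquad
P(x)-\gamma u\le\sum_{e\notin E}p_e\le F(x^{-E})\le\opt .
\]
\end{lemma}

The usual analysis of a sieve needs each rejected element to have a small marginal value. It is enough for this to hold on average over $\mu_z$. Such a condition is affine in $z$, so it survives mixing. The test in line~\ref{line:test} ensures that the future thresholds are also small on average.

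\begin{lemma}\label{lem:inv}
Initially and after each call to \FEED, every live guess $z$ at an open scale $u$ satisfies:
\begin{itemize}
\item[(a)] $\mu_z$ has at most $2^{\ell(z)}$ buckets, each with $|x|<k$;
\item[(b)] $\Ex_{x\sim\mu_z}\theta_z(x)\le z/k$;
\item[(c)] $\Ex_{x\sim\mu_z}\big[\psi_e(x)\,\one[x_e=0]\big]\le(z+\gamma u)/k$ for every element or duplicate $e$ fed so far.
\end{itemize}
\end{lemma}

If the test fails for $z$, then among the live guesses of lower level, every value of $\sigma$ to the left of $z$ exceeds every value to its right. Moreover, $\sigma$ drops by a definite factor across $z$. This can happen in only a few places.

\begin{lemma}\label{lem:count}
After each call to \FEED, each open scale has at most $10^3N$ distinct buckets.
\end{lemma}

Finally, buckets at scales far above $\opt$ contain few elements outside $E$. Line~\ref{line:close} therefore never reaches the scale that we need.

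\begin{lemma}\label{lem:scale}
Suppose $\opt>0$. The scale $u^*$ with $u^*\le\opt/2<2u^*$ is never closed, either in the streaming stage or in the query for $E$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Line~\ref{line:close} of Algorithm~\ref{alg:stream} enforces the memory bound.

Assume that all estimates are accurate, and fix $E$. We may assume $\opt>0$. By Lemma~\ref{lem:scale}, the scale $u=u^*$ is open at the end of the query. Choose a guess $z$ at this scale with $\opt/2-\gamma u<z\le\opt/2$. We claim that the final record satisfies
\begin{equation}\label{eq:record}
B\ge\opt/2-2\gamma u .
\end{equation}
If $z$ is not live, this follows from $B\ge z-\gamma u$. Otherwise, let $O\subseteq V\setminus E$ be an optimal solution, and consider $o\in O$.

If $o\notin S$, then $o$ was fed during the stream, and $x_o=0$ in every final bucket. If $o\in S$, then $o'$ was fed without a cap. No bucket of $\mu_z$ has $|x|=k$, so each of them has $x_{o'}\in\{0,1\}$. Also $\psi_o=\psi_{o'}$, which vanishes when $x_{o'}=1$. In both cases, Lemma~\ref{lem:inv}(c) gives $\Ex_{\mu_z}\psi_o(x)\le(z+\gamma u)/k$. Averaging (F2) over $\mu_z$ and using Lemma~\ref{lem:bucket}, we get
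\[
\opt\le\Ex_{\mu_z}F(x)+z+\gamma u\le B+\opt/2+2\gamma u .
\]
This proves~\eqref{eq:record}. By Lemma~\ref{lem:bucket} again, the vector $y=(x^*)^{-E}$ has
\[
F(y)\ge\opt/2-3\gamma u\ge(1/2-3\gamma/2)\,\opt .
\]
For a rounding $Z$ of $y$, the variable $\opt-f(Z)$ is nonnegative and has mean at most $\opt-F(y)$. By Markov's inequality, $f(Z)\ge F(y)-\gamma\,\opt$ with probability at least $\gamma/(1+\gamma)\ge\gamma/2$. Some repetition therefore succeeds, except with probability $\delta/2$. Its value is at least $(1/2-\eps)\opt$.

It remains to produce the estimates. At an open scale, $f(e\mid R(x))$ lies in $[0,4u]$. For the $t$-th estimate of a stage, average $O(k^2\gamma^{-2}\log(t/\delta))$ fresh samples and subtract $\gamma u/(2k)$. By Hoeffding's inequality, \eqref{eq:accurate} fails with probability at most $\delta/(4t^2)$. So all estimates of a stage are accurate, except with probability $\delta/2$. For the streaming stage this event does not depend on $E$, as the theorem requires. There are $O(\log2k)$ represented scales, each with $N^2+1$ guesses of at most $2^D\le N$ buckets, which gives the time bound.

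With unrestricted time, compute $\psi_e(x)$ exactly and replace rounding by exhaustive search. If $m=0$, all buckets are integral. Then $\psi_e(x)$ is an ordinary marginal value, and no rounding is needed.
\end{proof}

The bookkeeping is small as well. If equal buckets are shared through pointers, the streaming stage keeps $O((M+\eps^{-3/2})\log2k)$ numbers in addition to the elements, since each bucket has at most $2K$ nonzero coordinates (Appendix~\ref{app:scale}).

\subsection{Polynomial time without randomization}\label{sec:det}

Sampling can be avoided for every $m$, at the price of a worse dependence on $\eps$.

\begin{theorem}\label{thm:det}
There is a deterministic polynomial-time one-pass algorithm that stores $O((k+m)/\eps^2)$ elements and has ratio at least $1/2-\eps$ for every $E$ with $|E|\le m$. It evaluates $f$ only on sets of size at most $k$.
\end{theorem}

Like the algorithm of~\cite{mirzasoleiman}, it runs many sieves side by side. Here, however, the sieves share their elements. Appendix~\ref{app:det} gives the algorithm and the proof.

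\subsection{A matching lower bound}\label{sec:lower}

The next theorem applies to every algorithm in the model of Section~\ref{sec:problem}. Such an algorithm may be randomized, may use unlimited time and auxiliary memory, and may query sets of stored elements of any size.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $k\ge\eps^{-3}$ and $m\ge0$. For every one-pass algorithm that stores at most $c\,(k/\sqrt\eps+m/\eps^{3/2})$ elements, there are a weighted coverage instance and an adaptive adversary for which $\Ex[f(Z)/\opt]<1/2-\eps$.
\end{theorem}

The hard stream has a prefix that can be continued in $L=\Theta(1/\sqrt\eps)$ ways. In each continuation, the algorithm cannot exceed $1/2+O(\eps)$. Each continuation has its own family of prefix elements, and relying on other families costs $\Omega(1/L^2)$. Each family splits further into $L^2$ cells, and neglecting one cell also costs $\Omega(1/L^2)$. The algorithm must therefore keep $\Omega(m+k/L^2)$ elements in a typical one of the $L^3$ cells. The proof is in Appendix~\ref{app:lower}.

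\section{Conclusion}

A one-pass $(1/2-\eps)$-approximation that withstands $m$ adaptive removals takes $\Theta(k/\sqrt\eps+m/\eps^{3/2})$ stored elements. The upper bound holds for all parameters and the lower bound for $k\ge\eps^{-3}$. Some condition on $k$ is necessary, because $m+1$ elements give an exact solution when $k=1$. We have not determined the optimal memory for smaller $k$. We also do not know whether a deterministic polynomial-time algorithm attains the optimal dependence on $\eps$ when $m>0$.

\appendix

\section{Detailed Proof of Lemma~\ref{lem:bucket}}

For $e$ in the support of $x$, let $x^{<e}$ be the bucket just before $x_e$ was set. Buckets may be copied between guesses, but they never change scale. By (F1) and~\eqref{eq:accurate},
\[
F(x)=\sum_ex_e\psi_e(x^{<e})\le P(x)+|x|\,\gamma u/k\le P(x)+\gamma u .
\]
In the same way,
\[
F(x^{-E})=\sum_{e\notin E}x_e\psi_e\big((x^{<e})^{-E}\big)\ge\sum_{e\notin E}x_e\psi_e(x^{<e})\ge\sum_{e\notin E}p_e .
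\]
The coordinates in $E$ were set in the streaming stage, under the cap, so their gains add up to at most $\gamma u$. No duplicate of an element of $E$ is fed. Hence (F3) gives $F(x^{-E})\le\opt$. \qed

\section{Detailed Proof of Lemma~\ref{lem:inv}}

The statements hold initially because $g_z\le z$. We check that both parts of \FEED{} preserve them.

\paragraph{Processing the element.}
Consider a guess $z$ that is still live after line~\ref{line:record}. Suppose one of its buckets, with threshold $\theta=\theta_z(x)$, accepts $e$ with coordinate $t>0$. If $t=k-|x|$, its total gain becomes at least $P(x)+t\theta=g_z>z-\gamma u$, and $z$ is erased. So $t<k-|x|$, which preserves (a). The new threshold is
\[
\frac{g_z-P(x)-tw}{k-|x|-t}\le\frac{(k-|x|)\theta-t\theta}{k-|x|-t}=\theta ,
\]
which preserves (b).

For elements fed earlier, (c) is preserved by (F1). A bucket that rejects the new element $e$ has $\psi_e(x)\le\theta_z(x)+\gamma u/k$, and a bucket that accepts it contributes zero to (c). All thresholds are positive, so (c) for $e$ follows from (b) before the update.

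\paragraph{Mixing.}
Suppose line~\ref{line:mix} sets $\mu_z=\alpha\mu_a+(1-\alpha)\mu_b$, where $z=\alpha a+(1-\alpha)b$ has level $\ell$. Each of $\mu_a$ and $\mu_b$ has at most $2^{\ell-1}$ buckets, which gives (a). Statement (c) for $z$ is the corresponding convex combination of (c) for $a$ and for $b$.

For (b), let $s=2^{-\ell}\gamma u$. Since $\ell(a)<\ell$, we have $g_z-g_a\le z-a-s$. Therefore
\[
k\,\Ex_{\mu_a}\theta_z(x)=k\,\Ex_{\mu_a}\theta_a(x)+(g_z-g_a)\sigma_a\le a+(z-a-s)\sigma_a .
\]
The same holds with $b$ in place of $a$. Using $z-a=(1-\alpha)(b-a)$ and $z-b=-\alpha(b-a)$, we obtain
\[
k\,\Ex_{\mu_z}\theta_z(x)\le z+\alpha(1-\alpha)(b-a)(\sigma_a-\sigma_b)-s\big(\alpha\sigma_a+(1-\alpha)\sigma_b\big).
\]
The test in line~\ref{line:test} says that $(b-a)(\sigma_a-\sigma_b)\le s\sigma_a$. So the right-hand side is at most $z$. \qed

\section{Detailed Proof of Lemma~\ref{lem:count}}

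Call a live guess of positive level \emph{unmixed} if it failed the test in line~\ref{line:test} during this call. Levels are processed in increasing order. Hence every bucket other than the record belongs to a guess of level $0$ or to an unmixed guess. We may assume that some guess is live, so that $2u$ is live.

Fix $\ell\ge1$, and let $h=8^{1-\ell}/N$. The live guesses of level below $\ell$ form a progression $a_0<a_1<\dots$ with difference $hu$, ending at $2u$. Write $s_i=\sigma_{a_i}$. These values do not change once level $\ell$ is reached. Each interval $(a_i,a_{i+1})$ contains seven guesses of level $\ell$, and at most seven live ones lie below $a_0$.

Call $i$ \emph{bad} if $(a_i,a_{i+1})$ contains an unmixed guess of level $\ell$. The test then fails for every pair $a_j,a_{j'}$ with $j\le i<j'$, so
\begin{equation}\label{eq:cut}
s_j>s_{j'}\qquad\text{whenever } j\le i<j' .
\end{equation}
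Its failure for the pair $a_i,a_{i+1}$ gives
\begin{equation}\label{eq:drop}
s_{i+1}<(1-d)s_i\le e^{-d}s_i,\qquad\text{where } d=\frac{2^{-\ell}\gamma}{h}=\frac{4^\ell}{8N}.
\end{equation}

Next we bound $s_i$ from above. All buckets have $P(x)\le B$, so Lemma~\ref{lem:inv}(b) gives $(g_{a_i}-B)s_i\le a_i\le2u$. Since $a_0$ is live, $g_{a_i}-B>a_i-a_0=ihu$. Thus, for $i\ge N4^{-\ell}$,
\[
s_i<\frac{2}{ih}\le2\cdot4^\ell\,8^{\ell-1}<e^{4\ell}.
\]
Let $i_1<\dots<i_t$ be the bad indices that are at least $N4^{-\ell}$. Applying~\eqref{eq:cut} at $i_{r+1}$ and~\eqref{eq:drop} at $i_r$ gives
\[
s_{i_{r+2}}<s_{i_r+1}<e^{-d}s_{i_r}.
\]
Chain these inequalities over odd $r$, and apply~\eqref{eq:drop} once more at the last odd index. All $s_i$ are at least $1$, so $d\lceil t/2\rceil\le4\ell$. Hence $t\le64\ell N4^{-\ell}$.

There are at most $N4^{-\ell}+1$ smaller indices, and $N4^{-\ell}\ge1$. So level $\ell$ has at most
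\[
7\big(2+N4^{-\ell}+64\ell N4^{-\ell}\big)\le469\,\ell N4^{-\ell}
\]
unmixed guesses. By Lemma~\ref{lem:inv}(a), the number of distinct buckets is at most
\[
1+(N+1)+469N\sum_{\ell\ge1}\ell\,2^{-\ell}\le10^3N . \tag*{\qed}
\]

\section{Detailed Proof of Lemma~\ref{lem:scale}}\label{app:scale}

An element fed during the stream has the least singleton value among $m+1$ elements, one of which is outside $E$. In the query stage, only duplicates of elements outside $E$ are fed. So $v\le\opt<4u^*$ throughout, and \FEED{} never closes $u^*$.

For line~\ref{line:close} of Algorithm~\ref{alg:stream}, it suffices to show that during the stream, $H$ and the open scales $u\ge u^*$ together hold at most $M$ elements after every call to \FEED.

Consider a nonzero bucket at scale $u$. Just before its last coordinate was set, it had $|x|<k$ and $P(x)<2u$. So each earlier coordinate either equals $1$ or has gain $\gamma u/m$, and the second case does not occur if $m=0$. The support therefore has size at most $k+2m/\gamma\le2K$.

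Now let $u\ge16u^*$, so that $u>4\opt$. By Lemma~\ref{lem:bucket}, every bucket ever formed at this scale has $P(x)\le u/4+\gamma u$. Hence $g_z-P(x)\ge u/2$ for all guesses $z$. All thresholds are thus at least $u/(2k)$. Also, no bucket reaches $|x|=k$, since that would bring its total gain up to a target. Every nonzero coordinate therefore equals $1$ or meets the cap, and so has gain at least $u/(2K)$. By Lemma~\ref{lem:bucket}, the bucket has at most $2K\opt/u\le8Ku^*/u$ nonzero coordinates outside $E$.

Apply the first bound to the four scales $u^*,\dots,8u^*$ and the second to all higher scales. By Lemma~\ref{lem:count}, the number of elements in question is at most
\[
|H|+|E|+10^3N\Big(4\cdot2K+8K\sum_{j\ge4}2^{-j}\Big)\le2m+9000NK\le M . \tag*{\qed}
\]

\section{Detailed Proof of Theorem~\ref{thm:det}}\label{app:det}

In this appendix, let $\gamma=\eps/3$ and $Q=\lceil(k+m)/\gamma\rceil$. The guesses are the integer powers of $1+\gamma$. We use the reserve $H$ and the value $v$ as in Section~\ref{sec:alg}. We close all guesses $z\le v/4$, and we close the lowest open guess while more than $2m+8Q/\gamma$ elements are stored. Guesses above $kv$ have accepted nothing and need not be represented.

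\paragraph{The algorithm.}
A guess $z$ keeps sets $A_1,\dots,A_Q$, initially empty. A set is \emph{unfinished} if its value is below $z$. When $e$ is fed, let $J(e)$ index the unfinished sets with $f(e\mid A_j)\ge z/k$.

In the streaming stage, the guess rejects $e$ if $\sum_{j\in J(e)}f(e\mid A_j)<z$. Otherwise it adds $e$ to a minimal subfamily of these sets whose marginal values sum to at least $z$. Since $f(\{e\})<4z$, the total gain of an accepted element lies in $[z,5z)$.

In the query stage, each $e\in S\setminus E$ is fed and is added to all sets indexed by $J(e)$. We return the best set $A_j\setminus E$ over all open guesses. An unfinished set has fewer than $k$ elements, so only sets of size at most $k$ are evaluated or returned.

\paragraph{The relevant guess stays open.}
Assume $\opt>0$, and let $z^*$ be the largest guess not exceeding $\opt/2$. Then $z^*>\opt/4\ge v/4$. By submodularity, the gains of the elements of $A_j\setminus E$ sum to at most $f(A_j\setminus E)\le\opt$. During the stream, a guess $z$ therefore holds at most $Q\,\opt/z$ elements outside $E$. The sum of these bounds over $z\ge z^*$ is at most $8Q/\gamma$. The sets $H$ and $E$ add at most $2m$ elements, so $z^*$ is never closed.

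\paragraph{The ratio.}
Let $U$ index the sets of $z^*$ that are unfinished at the end of the query. Every $o\in V\setminus E$ was either rejected by $z^*$ during the stream or fed in the query stage. In both cases, the final sets satisfy
\[
\sum_{j\in U}f(o\mid A_j)\le|U|\,z^*/k+z^* .
\]
Summing over an optimal solution gives $\sum_{j\in U}f(A_j)\ge|U|(\opt-z^*)-kz^*\ge(|U|-k)z^*$. Every other set has value at least $z^*$, and the elements of $E$ have total gain at most $5mz^*$. Hence
\[
\frac1Q\sum_{j=1}^Qf(A_j\setminus E)\ge\Big(1-\frac{k+5m}{Q}\Big)z^*\ge\frac{1-5\gamma}{1+\gamma}\cdot\frac{\opt}{2}\ge(1/2-\eps)\,\opt . \tag*{\qed}
\]

\section{Detailed Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $L=\lfloor c_0/\sqrt\eps\rfloor$ and $q=L^2$, where $c_0\in(0,1)$ is an absolute constant chosen at the end. The constants $c_1,c_2,c_3,\beta$ below, and those in $O(\cdot)$ and $\Omega(\cdot)$, do not depend on $c_0$. We take $\eps_0$ sufficiently small, and in particular so small that $L\ge2$. Put
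\[
\kappa=(1-20\eps)k,\qquad \tau_i=1+i/L\quad(i\in[L]),\qquad \omega_1=1,\quad\omega_2=1/2 .
\]
We build one instance for each \emph{scenario} $i\in[L]$. All of them begin with the same prefix.

\subsection{Points on a shrinking circle}

Define points $\pi^i_r\in\mathbb R^2$, starting from $\pi^i_0=(\omega_1,\omega_2)/\tau_i$. Let $R_r=\max_i\|\pi^i_r\|$, in the Euclidean norm. Call $i$ \emph{active} in round $r$ if $\|\pi^i_r\|>(1-\eps)R_r$. Inactive points stay in place, and active points move according to
\[
\pi^i_{r+1,b}=\pi^i_{r,b}\exp(-\eps\pi^i_{r,b}),\qquad b=1,2 .
\]
Let $\rho$ be the first $r$ with $R_r<1/4$.

\begin{lemma}\label{lem:points}
We have $\rho\le16/\eps$. There is $c_1>0$ such that $\langle\pi^i_r,\pi^j_r\rangle\le(1-c_1/q)R_r^2$ for all $r<\rho$ and $i\ne j$.
\end{lemma}

\begin{proof}
The map $t\mapsto te^{-\eps t}$ is increasing on $[0,1]$, and it shrinks larger numbers by a larger factor. So every point keeps its second coordinate between one half of its first coordinate and its first coordinate. Up to round $\rho$, a point is either in its initial position or was last moved from a position of norm above $(1-\eps)/4$. Its norm is thus at least $(1-2\eps)/4$, and its coordinates lie in $[1/10,1]$. It follows that $R_{r+1}\le e^{-\eps/10}R_r$ for $r<\rho$. Since $R_0\le\sqrt5/2$, we get $\rho\le15/\eps+1\le16/\eps$.

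A move increases the reciprocal of each coordinate by $\eps+O(\eps^2)$. Hence
\[
1/\pi^i_{r,2}-1/\pi^i_{r,1}=\tau_i+O(\eps).
\]
The left-hand side is a Lipschitz function on $[1/10,1]^2$, and $|\tau_i-\tau_j|\ge1/L\ge\sqrt\eps$. So $\|\pi^i_r-\pi^j_r\|=\Omega(1/L)$. Finally, $\langle\pi^i_r,\pi^j_r\rangle\le R_r^2-\|\pi^i_r-\pi^j_r\|^2/2$ and $R_r^2\le5/4$.
\end{proof}

\subsection{The instances}

Fix a scenario $i$. An \emph{item} has a class $b\in\{1,2,3\}$. The classes have measures $\omega_1$, $\omega_2$ and $\omega_3=2\tau_i-3/2$, so the total measure is $W=2\tau_i$. Within each class, an item has the following independent random coordinates:
\begin{itemize}
\item $\xi_1,\dots,\xi_L$, uniform on $[0,1)$;
\item $U$, $U'$, and one variable $X_e$ for each stream element $e$, all exponential with mean $1$.
\end{itemize}
Each element covers a set of items, and $f$ is the measure of the union. There are finitely many elements, so $f$ is a weighted coverage function. Integrals with no variable shown are taken over items.

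The stream consists of consecutive \emph{groups} of $n_0$ elements each, where $n_0>m$ is large. A group $G$ has an \emph{intensity} $y_G$, a function from items to $[0,\eps]$. One element of each group is \emph{special}, and its position is chosen uniformly and independently. Every other element $e\in G$ is \emph{ordinary} and covers $\{X_e\le y_G\}$. Let $f^0$ be the function obtained by making all elements ordinary. Then
\begin{equation}\label{eq:ideal}
f^0(Z)=\int(1-e^{-y_Z}),\qquad y_Z=\sum_G|Z\cap G|\,y_G .
\end{equation}

\paragraph{The prefix.}
It has rounds $r=0,\dots,\rho-1$. Let $d_r$ be the least multiple of $q$ that is at least $\kappa\eps e^{-r\eps}R_r^2$. Split $[0,1)$ into $d_r$ equal intervals. For each active $j$ and each such interval $A$, round $r$ contains a group of \emph{family} $j$ with
\[
y_G=\eps\,\pi^j_{r,b}\,\one[U>r\eps,\ \xi_j\in A]
\]
on classes $b=1,2$, and $y_G=0$ on class $3$. Its special element covers $\{r\eps<U\le r\eps+y_G\}$. Nothing in the prefix depends on $i$.

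Together, the special elements of family $i$ cover exactly $\{U\in I_b\}$, where $I_3=\emptyset$ and
\[
I_b=\bigcup_{r<\rho:\ i\text{ active in round }r}\big(r\eps,\ r\eps+\eps\pi^i_{r,b}\big],\qquad b=1,2 .
\]
Let $\lambda_b(t)$ be the length of $I_b\cap[0,t]$. The update rule for the points gives
\begin{equation}\label{eq:lambda}
\omega_b\,e^{-\lambda_b(r\eps)}=\tau_i\,\pi^i_{r,b}\qquad(b=1,2;\ r\le\rho).
\end{equation}
Define the \emph{clock} of an item as
\[
T=\lambda_b(U)+U'\,\one[U\notin I_b].
\]

\paragraph{The suffix.}
It has rounds $r=0,\dots,\rho'-1$, where $\rho'=\lceil\eps^{-1}\ln(1/\eps)\rceil$. Let
\[
H_r=\{U\notin I_b,\ U'>r\eps\},\qquad d'_r=\Big\lceil\frac{2\kappa\eps}{\tau_i}\int_{H_r}e^{-T}\Big\rceil .
\]
Split $[0,1)$ into $d'_r$ equal intervals. For each such interval $A$, round $r$ contains a group with $y_G=\eps$ on $H_r\cap\{\xi_1\in A\}$ and $y_G=0$ elsewhere. Its special element covers $\{r\eps<U'\le r\eps+y_G\}$. At the end we append elements that cover nothing, so that all scenarios have streams of the same length.

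\subsection{Charges and the optimum}

\begin{lemma}\label{lem:clock}
In each class and for each $t_0\ge0$, conditionally on $U>t_0$, the variable $T-\lambda_b(t_0)$ is exponential with mean $1$.
\end{lemma}

\begin{proof}
The following computation works for any finite union of intervals $I_b$. By memorylessness we may therefore shift $I_b$ and assume $t_0=0$. For $t\ge0$, let $s=\sup\{x:\lambda_b(x)\le t\}$, which may be infinite. The derivative of $-e^{\lambda_b(x)-x}$ is $e^{\lambda_b(x)-x}\one[x\notin I_b]$ almost everywhere. Hence
\[
\Pr[T>t]=e^{-s}+\int_{[0,s]\setminus I_b}e^{-x}e^{-(t-\lambda_b(x))}\,dx=e^{-s}+(e^{-t}-e^{-s})=e^{-t}. \qedhere
\]
\end{proof}

The \emph{charge} of a group is $\chi_G=\int e^{-T}y_G$. By Lemma~\ref{lem:clock} and~\eqref{eq:lambda}, a group of family $j$ in prefix round $r$ has
\begin{equation}\label{eq:charge}
\chi_G=\frac1{d_r}\sum_{b=1,2}\omega_b\,e^{-r\eps}\cdot\frac{e^{-\lambda_b(r\eps)}}2\cdot\eps\pi^j_{r,b}
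=\frac{\tau_i\,\eps e^{-r\eps}}{2d_r}\,\langle\pi^i_r,\pi^j_r\rangle .
\end{equation}
Lemma~\ref{lem:points} and the choice of $d_r$ and $d_r'$ now give
\begin{equation}\label{eq:chargebound}
\chi_G\le\frac{\tau_i}{2\kappa}\ \text{ for all groups},\qquad
\chi_G\le\Big(1-\frac{c_1}q\Big)\frac{\tau_i}{2\kappa}\ \text{ for groups of family }j\ne i .
\end{equation}

\begin{lemma}\label{lem:opt}
Let $O$ consist of the special elements of family $i$ and of the suffix. Then $|O|\le k$ and $f(O)\ge(1-\eps)W$.
\end{lemma}

\begin{proof}
Up to a null set, an item not covered by $O$ has $U'>\rho'\eps$. This gives the bound on $f(O)$.

The elements of $O$ cover disjoint sets. Let $C_G$ be the set covered by the one in group $G$. Conditionally on $y_G>0$, the remaining part of the clock is exponential with mean $1$, and the item lies in $C_G$ when this part is at most $y_G$ and the item is covered in the current round. The computation of $\chi_G$ therefore also gives $\int_{C_G}e^{-T}$, with the factor $y_G/2$ replaced by $\int_0^{y_G}e^{-2t}\,dt\ge(1-\eps)y_G$. Thus $\int_{C_G}e^{-T}\ge2(1-\eps)\chi_G$. Since $\int e^{-T}=W/2=\tau_i$, the groups meeting $O$ have total charge at most $\tau_i/(2(1-\eps))$.

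Consider one round, and let $\chi$ be the total charge of its groups that meet $O$. In a prefix round, their number is at most $2\kappa\chi/(\tau_i(1-\eps)^2)+q$, by~\eqref{eq:charge} and the definition of an active point. In a suffix round, it is at most $2\kappa\chi/\tau_i+1$. Hence
\[
|O|\le\frac{\kappa}{(1-\eps)^3}+q\rho+\rho'\le(1-17\eps)k+17\eps^{-2}\le k,
\]
where the last step uses $k\ge\eps^{-3}$.
\end{proof}

\subsection{The value of ordinary elements}

Split $[0,1)$ into $q$ equal intervals. For such an interval $J$ and a family $j$, the \emph{cell} $(j,J)$ consists of the elements in groups of family $j$ with $A\subseteq J$. Since $q$ divides every $d_r$, the $Lq$ cells partition the prefix.

\begin{lemma}\label{lem:value}
There are $\beta,c_3>0$ such that the following holds in scenario $i$. Every $Z$ with $|Z|\le k$ has $f^0(Z)\le(1/2+O(\eps))W$. If $Z$ has at most $\beta k/q$ elements in some cell $(i,J)$, then
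\[
f^0(Z)\le\big(1/2+O(\eps)-c_3/q\big)W .
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=1-(1+t)e^{-t}\ge0$. The tangent to $1-e^{-y}$ at $y=T$ gives
\begin{equation}\label{eq:tangent}
1-e^{-y_Z}\le\varphi(T)+e^{-T}y_Z .
\end{equation}
By Lemma~\ref{lem:clock}, $\int\varphi(T)=W/4$. By~\eqref{eq:chargebound}, $\int e^{-T}y_Z\le k\tau_i/(2\kappa)=(1/4+O(\eps))W$. With~\eqref{eq:ideal}, this proves the first claim.

If $Z$ has at least $\beta k$ prefix elements from families other than $i$, then~\eqref{eq:chargebound} improves the bound by $\beta c_1W/(4q)$, which suffices. So suppose that it has fewer. Let
\[
Y=\{U\in I_b,\ \xi_i\in J\}.
\]
On $Y$ we use $1-e^{-y_Z}\le y_Z$ instead of~\eqref{eq:tangent}. This yields
\begin{equation}\label{eq:Y}
f^0(Z)\le\big(1/2+O(\eps)\big)W-\int_Y\varphi(T)+\int_Yy_Z .
\end{equation}
We have $I_1\subseteq[0,16]$. Its length is at least $\ln2$ by~\eqref{eq:lambda}, because $\pi^i_{0,1}\ge1/2$ and $\pi^i_{\rho,1}<1/4$. Class $1$ alone therefore gives
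\[
\int_Y\varphi(T)\ge\frac{e^{-16}}q\int_0^{\ln2}\varphi(t)\,dt=:\frac{c_2}q .
\]

It remains to bound $\int_Yy_Z$. Suffix groups have zero intensity on $Y$, and so do groups of family $i$ outside the cell $(i,J)$. In every prefix round, $\eps/d_r\le16e^{16}/\kappa=O(1/k)$. So a group in the cell has $\int_Yy_G=O(1/k)$. A group of family $j\ne i$ has $\int_Yy_G=O(1/(kq))$, because $\xi_j$ and $\xi_i$ are independent. Altogether $\int_Yy_Z=O(\beta/q)$. For a small enough absolute constant $\beta$, this is at most $c_2/(2q)$. The claim follows from~\eqref{eq:Y} and $W\le4$.
\end{proof}

\subsection{Completing the proof}

Suppose that the algorithm stores at most
\[
M_0=\tfrac12\,Lq\,\max\{m,\ \beta k/q\}
\]
elements. Choose a cell $(i,J)$ uniformly at random, and present scenario $i$. If the summary has at most $m$ elements in this cell, the adversary removes all of them. Otherwise it removes nothing.

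\paragraph{The special elements are lost.}
Let $G$ be a group. Let $Q$ be a set of elements from $G$ and earlier groups, containing no special element of an earlier group. We claim that $f(Q)=f^0(Q)$.

Suppose $G$ is in prefix round $r$. On $\{U\le r\eps\}$, its elements cover nothing under either function. On $\{U>r\eps\}$, the intensities of $G$ and of earlier groups do not depend on $U$, and $U-r\eps$ is an independent exponential variable. For the special element $e$ of $G$, this variable plays exactly the role of $X_e$. If $G$ is in the suffix, the same argument applies with $U'$. This proves the claim.

Run the algorithm and the adversary on $f^0$, with the same random choices. This \emph{ideal run} is independent of the special positions. At the end of a given group, it therefore holds that group's special element with probability at most $M_0/n_0$. For large $n_0$, with probability at least $1-\eps$, this happens for no group. By the claim and induction over the queries, the real and ideal runs then coincide, and $S$ contains no special element. In that case $f(Z)=f^0(Z)$. Moreover $E\subseteq S$ avoids $O$, so $\opt\ge(1-\eps)W$ by Lemma~\ref{lem:opt}. The ratio never exceeds $1$, and so
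\begin{equation}\label{eq:coupling}
\Ex\big[f(Z)/\opt\big]\le\eps+\frac{1}{1-\eps}\,\Ex_{\mathrm{ideal}}\big[f^0(Z)/W\big].
\end{equation}

\paragraph{The chosen cell is nearly empty.}
Up to the end of the prefix, the ideal run is independent of $(i,J)$. By Markov's inequality, with probability at least $1/2$ it then holds at most $\max\{m,\beta k/q\}$ elements of this cell. In that event, at most $\beta k/q$ of them remain after the removal. Lemma~\ref{lem:value} and~\eqref{eq:coupling} give
\[
\Ex\big[f(Z)/\opt\big]\le\frac12+O(\eps)-\frac{c_3}{2q}\le\frac12+O(\eps)-\frac{c_3\,\eps}{2c_0^2}.
\]
For a sufficiently small absolute constant $c_0$, this is below $1/2-\eps$. Finally, $L\ge c_0/(2\sqrt\eps)$, so
\[
M_0\ge\tfrac14\big(L^3m+\beta Lk\big)\ge c\,\big(k/\sqrt\eps+m/\eps^{3/2}\big)
\]
for an absolute constant $c>0$. \qed

\end{document}
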